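\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\pt}{\mathrm{pt}}

\title{Symplectic affine-ruledness without blowdowns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $D$ be a symplectic divisor in a closed symplectic $4$-manifold $(X,\omega)$ such that the adjoint class $K+D$ has negative area. Li and Ning proved that if $D$ is connected, or if $X$ is irrational ruled, then $X\setminus D$ is a trivial bundle of once-punctured symplectic spheres away from finitely many symplectic surfaces. We give a short proof of their theorem. In the rational case, an elementary inequality provides a ruling whose fibers meet $D$ at most twice, and an orthogonal projection in the intersection lattice leads to a ruling of a blowup whose fibers meet the total transform of $D$ at most once. Nothing is blown down and no configurations are classified. The almost complex structure is fixed at the start and need not be generic.
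\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The sign of a single number, the area of the canonical class $K$, can force a closed symplectic $4$-manifold to be covered by spheres. Building on McDuff's study of pseudoholomorphic spheres \cite{McD} and on Taubes' work in Seiberg--Witten theory \cite{Taubes}, Liu and Ohta--Ono proved the following.

\begin{theorem}[\cite{Liu,OO}]\label{thm:LOO}
A closed symplectic $4$-manifold $(X,\omega)$ with $\omega(K)<0$ is rational or ruled. That is, it arises by finitely many symplectic blowups from $\CP^2$ or from an $S^2$-bundle with symplectic fibers over a closed surface.
\end{theorem}

We call $X$ \textbf{irrational ruled} if the base surface has positive genus, and \textbf{rational} in the remaining cases.

In algebraic geometry there is a relative statement, in which $K$ is replaced by the adjoint class $K+D$ of a normal crossing divisor $D$. By work of Fujita, Miyanishi--Sugie and Russell \cite{Fujita,MiSu,Russell}, if $D$ is connected and no positive multiple of $K+D$ is effective, then $X\setminus D$ has a Zariski open subset of the form $(\text{curve})\times\mathbb{A}^1$. Li and Ning \cite{LN25} formulated and proved a symplectic counterpart. The purpose of this paper is to give a simpler proof of it.

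\subsection{Negative adjoint area and affine-ruledness}

We use the definitions of \cite{LN25}. A \textbf{symplectic divisor} in $(X,\omega)$ is a nonempty finite union $D=\bigcup D_i$ of closed connected embedded symplectic surfaces that meet positively, transversely and $\omega$-orthogonally. It has no triple points, and its double points are called \textbf{nodes}. We also write $D$ for the class $\sum[D_i]$.

\begin{definition}\label{def:affine}
The pair $(X,\omega,D)$ is \textbf{symplectic affine-ruled} if, for some finite collection of embedded symplectic surfaces $S_1,\dots,S_l\subseteq X\setminus D$ and some finitely punctured closed surface $\mathring\Sigma$, there is a diffeomorphism
\[
\mathring\Sigma\times(S^2\setminus\{\pt\})\longrightarrow X\setminus(D\cup S_1\cup\dots\cup S_l)
\]
that carries the slices $\{*\}\times(S^2\setminus\{\pt\})$ to symplectic surfaces, all of the same area.
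\end{definition}

\begin{theorem}[Li--Ning \cite{LN25}]\label{thm:main}
Let $D$ be a symplectic divisor in a closed symplectic $4$-manifold $(X,\omega)$ with $\omega(K+D)<0$. Suppose that $D$ is connected or that $X$ is irrational ruled. Then $(X,\omega,D)$ is symplectic affine-ruled.
\end{theorem}

Our proof gives slightly more. Let $J$ be \emph{any} $\omega$-tame almost complex structure for which $D$ is holomorphic, and which is integrable near every node and near at least one point of $D$. Then the slices and the surfaces $S_i$ can be chosen $J$-holomorphic.

\subsection{From one ruling to an affine ruling}

It is enough to find, after blowing up points of $D$ and replacing $D$ by its total transform, a ruling by $J$-holomorphic spheres whose fiber class $F$ satisfies $F\cdot D\le1$. On an irrational ruled manifold the given ruling works. On a rational manifold there are three steps.

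\begin{enumerate}
\item In a reduced basis $H,E_1,\dots,E_n$, the class $F=H-E_1$ is the fiber class of a ruling and satisfies $F\cdot D\le2$. Both facts follow from one inequality about integers, Lemma~\ref{lem:inequality}.
\item If a single component of $D$ meets the fibers twice, we pass to a second ruling for which this does not happen. Its fibers are sections of the first.
\item If two components of $D$ are sections, then $K+D=N-\varepsilon F$, where $\varepsilon>0$ and $N$ is a nonnegative combination of a negative definite set of curves. We enlarge this set, following the path in $D$ from one section to the other, until it stops being negative definite. At that moment we obtain a nef class $A$ orthogonal to $N$. Then $A\cdot(K+D)=-\varepsilon A\cdot F<0$, and blowing up over one node turns $A$ into a multiple of the required fiber class.
\end{enumerate}

\subsection{Comparison with earlier work}

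To our knowledge the only previous proof is that of \cite{LN25}, on whose method the sequel \cite{LN26} builds. It blows down exceptional spheres of least area, using Zhang's curve cone theorem \cite{Zh17}, and then treats three kinds of terminal pairs. These are analyzed with the help of the minimal models of symplectic log Calabi--Yau pairs \cite{LM} and a list of the divisors with $b_2(X)\le2$. The fibers are finally produced by the criterion of McDuff--Opshtein \cite{MO}, for generic $J$.

None of these tools appears here, and no statement of \cite{LN25} is assumed. Besides Theorem~\ref{thm:LOO} and textbook facts on pseudoholomorphic curves, we quote two results, neither of which involves $D$. They are the existence theorem of Taubes--Seiberg--Witten theory (Theorem~\ref{thm:SW}) and the existence of a reduced basis (Theorem~\ref{thm:reduced}).

Several ingredients are borrowed.
\begin{itemize}
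\item The plan of resolving a singular pencil at a node of $D$ is that of \cite{LN25}, which uses the resolution of cusps described by McDuff--Siegel \cite{McSi}. Lemma~\ref{lem:resolve} extends the construction of fiber classes from chains of spheres in \cite[Section~5]{LN25} and \cite[Section~2.2]{LN26}.
\item Corollary~\ref{cor:adjoint} is a device used in \cite{Zh21,LN25}. The facts about fibers in Section~\ref{sec:fibers} are known \cite{LZ,Zh21,LN25}, and Section~\ref{sec:irrational} and Lemma~\ref{lem:tree} condense arguments of \cite{LN25}. We include proofs.
\item The nefness of $H-E_1$ is a result of Li--Li--Wu \cite{LLW}. Lemma~\ref{lem:inequality}, which recovers it, is in the tradition of Noether's inequality for plane curves; compare Kumar--Murthy \cite{KM}.
\item Descent by adding the adjoint class goes back to the classical termination of adjunction, as used in \cite{Fujita,MiSu,Russell}. The identity $K+D=N-\varepsilon F$ is modeled on the Zariski decomposition of the adjoint class of a $\CC^*$-fibration; see \cite{Miy}.
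\end{itemize}
What we believe to be new is the route through steps (1)--(3). The further theorem of \cite{LN25}, that these pairs deform to K\"ahler pairs, is not addressed here.

\section{Divisors and rulings in dimension 4}

All $4$-manifolds are closed and connected. We identify $H_2$ with $H^2$, and write $K=-c_1(TX,J)$ for any $\omega$-tame $J$. For $A\in H_2(X;\ZZ)$ define the integers
\[
g(A)=1+\tfrac12A\cdot(A+K),\qquad \chi(A)=1+\tfrac12A\cdot(A-K).
\]
We will use the identities
\begin{equation}\label{eq:identities}
\chi(K+A)=\chi(-A)=g(A),\qquad g(A+B)=g(A)+g(B)+A\cdot B-1.
\end{equation}

Fix a tame $J$. A \textbf{curve} is the image of a somewhere injective $J$-holomorphic map from a closed connected Riemann surface, called its normalization. A \textbf{subvariety} is a nonempty finite sum of curves with positive integer coefficients. We denote a subvariety and its class by the same letter; its area is positive. A class is \textbf{effective} if it is zero or the class of a subvariety. It is \textbf{nef} if it pairs nonnegatively with all curves.

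We recall two standard facts \cite[Section~2.6 and Appendix~E]{MS12}.
\begin{itemize}
\item \emph{Positivity of intersections.} Each common point of two distinct curves contributes positively to their intersection number. The contribution is $1$ only if both curves are embedded there and meet transversely.
\item \emph{Adjunction.} For a curve $C$, the number $g(C)$ is at least the genus of the normalization, with equality exactly when $C$ is embedded.
\end{itemize}
In particular, a subvariety that pairs nonnegatively with each of its own components is nef.

\subsection{Tamed pairs and their blowups}

\begin{definition}
A \textbf{tamed pair} $(X,\omega,J,D)$ consists of a symplectic $4$-manifold $(X,\omega)$, a tame $J$, and a nonempty finite union $D$ of embedded curves that meet transversely and without triple points. We require $J$ to be integrable near every node of $D$ and near at least one point of $D$.
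\end{definition}

Every symplectic divisor underlies a tamed pair. Indeed, by $\omega$-orthogonality each node has a Darboux chart in which the two branches are the coordinate planes, and a smooth point of $D$ has a similar chart. Take $J=i$ in these charts, extend $J$ along each $D_i$ so that it preserves $TD_i$ and its $\omega$-orthogonal complement, and then extend it to $X$. The extensions exist because spaces of compatible complex structures are contractible. See also \cite[Section~1.2]{MO}.

Let $x\in D$ be a point near which $J$ is integrable, and let $\pi\colon(X',J')\to(X,J)$ be the complex blowup at $x$, with exceptional curve $G$. Put $D'=\pi^{-1}(D)$, with all multiplicities equal to one. Choose a closed real $(1,1)$-form $\eta$ that is supported near $G$, Poincar\'e dual to $-G$, and positive on $G$. The quantity $\pi^*\omega(v,J'v)$ is nonnegative and vanishes only for $v$ tangent to $G$. By compactness, $\omega'=\pi^*\omega+t\eta$ tames $J'$ for all small $t>0$. Thus $(X',\omega',J',D')$ is a tamed pair, which we call a \textbf{blowup} of the original one. We have
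\begin{equation}\label{eq:blowup}
K'+D'=\begin{cases}\pi^*(K+D)&\text{if $x$ is a node,}\\ \pi^*(K+D)+G&\text{otherwise.}\end{cases}
\end{equation}
Hence $\omega'(K'+D')\le\omega(K+D)+t$. We always take $t$ so small that the condition $\omega(K+D)<0$ is preserved. Connectedness of $D$ and rationality of $X$ are preserved as well.

\subsection{Taubes--Seiberg--Witten theory}

For the rest of this section, $(X,\omega)$ is rational or ruled and $J$ is tame. If $X$ is irrational ruled, $F_X$ denotes the class of a fiber of the $S^2$-bundle.

\begin{theorem}[\cite{Taubes,LL95,LL99}]\label{thm:SW}
Let $A\in H_2(X;\ZZ)$ satisfy $\chi(A)\ge1$, and also $A\cdot F_X\ne-1$ if $X$ is irrational ruled. Suppose that $K-A$ is not effective. Then $A$ is effective. If moreover $\chi(A)\ge2$, then every point of $X$ lies on a subvariety of class $A$.
\end{theorem}

This is the usual combination of two facts. By the wall crossing formula, the Seiberg--Witten invariants of $A$ and $K-A$ do not both vanish. By Taubes' theorem and Gromov compactness, a class $B\neq0$ with nonzero invariant is represented, for every tame $J$, by a subvariety through any $\chi(B)-1$ given points. See \cite[Section~2]{Zh21} for an account.

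\begin{corollary}\label{cor:adjoint}
Let $B$ be a subvariety with $g(B)\ge1$, and with $B\cdot F_X\ne1$ if $X$ is irrational ruled. Then $K+B$ is effective.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:SW} to $A=K+B$. We have $\chi(A)=g(B)\geq 1$, and $K-A=-B$ has negative area. In the irrational case, $A\cdot F_X=B\cdot F_X-2\ne-1$.
\end{proof}

\subsection{Fiber classes}\label{sec:fibers}

A \textbf{fiber class} is a primitive nef class $F$ with $F^2=0$ and $K\cdot F<0$. If $X$ is irrational ruled, we require in addition that $F=F_X$. The subvarieties of class $F$ are called \textbf{fibers}. A curve $C$ is \textbf{vertical} if $C\cdot F=0$, and \textbf{horizontal} otherwise. A finite set of curves is \textbf{negative definite} if its intersection matrix is.

The group $H_2(X;\ZZ)$ is free, and its intersection form is unimodular with $b_2^+=1$. Hence every class $V$ with $V\cdot F=0$ has $V^2\le0$, with equality only if $V\in\ZZ F$. We refer to this as the light cone lemma.

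\begin{lemma}\label{lem:fibers}
Let $F$ be a fiber class.
\begin{enumerate}
\item Every point lies on exactly one fiber, fibers are connected, and the vertical curves are the components of the fibers.
\item A finite set of vertical curves is negative definite if and only if it does not contain all the components of any fiber.
\item We have $K\cdot F=-2$, and all but finitely many fibers are embedded spheres.
\item A subvariety $B$ with $B\cdot F=0$ has $g(B)\le0$. If $X$ is rational, the same holds when $B\cdot F=1$. In particular, vertical curves are embedded spheres.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Since $F^2=0$, the negative integer $K\cdot F$ is even, so $\chi(F)\ge2$. The class $K-F$ pairs negatively with the nef class $F$, so it is not effective. By Theorem~\ref{thm:SW}, every point lies on a fiber. The components of a fiber are vertical, because $F$ is nef and $F^2=0$.

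Call a subvariety $V$ a \emph{proper part} of a fiber $\Theta$ if $\Theta-V$ is also a subvariety. Then $0<\omega(V)<\omega(F)$, so $V^2<0$ by the light cone lemma. A connected component $V$ of $\Theta$ has $V^2=V\cdot\Theta=0$, so fibers are connected. Suppose that two distinct fibers shared a component. Removing their common part would leave homologous proper parts $V,V'$ without common components, and then $V^2=V\cdot V'\ge0$, which is impossible. So distinct fibers have no common component, and they are disjoint since $F^2=0$. Finally, a vertical curve meets some fiber and has intersection number zero with it, so it is one of its components.

(2) A fiber has square zero, which gives one direction. For the other, let $V\ne0$ be an integer combination of curves of the set with $V^2\ge0$. Write $V=V_+-V_-$, where $V_\pm$ have nonnegative coefficients and no common component. Then $V_+^2+V_-^2\ge V^2\ge0$. By the light cone lemma, the classes of $V_\pm$ are multiples of $F$. One of $V_\pm$ is therefore a subvariety orthogonal to all vertical curves. Since fibers are connected, it contains all the components of any fiber it meets.

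(3) A fiber that is not a single curve of multiplicity one has a proper part which is a curve, of negative square. Such curves in distinct fibers are disjoint, so there are at most $b_2^-(X)$ such fibers. They do not cover $X$. Every other fiber is a curve $C$ with $0\le g(C)=1+\frac12K\cdot F\le0$. Hence $K\cdot F=-2$, and $C$ is an embedded sphere.

(4) In the stated cases $(K+B)\cdot F<0$, so $K+B$ is not effective. Now apply Corollary~\ref{cor:adjoint}.
\end{proof}

\begin{proposition}\label{prop:product}
Let $(X,\omega,J,D)$ be a tamed pair, and let $F$ be a fiber class with $F\cdot D\le1$. Then there are finitely many embedded curves $C_1,\dots,C_l$, not contained in $D$, and a diffeomorphism
\[
\mathring\Sigma\times(S^2\setminus\{\pt\})\longrightarrow X\setminus(D\cup C_1\cup\dots\cup C_l)
\]
that carries each slice to an embedded fiber with one point removed.
\end{proposition}

\begin{proof}
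We first choose a curve $\sigma$ with $\sigma\cdot F=1$. If $F\cdot D=1$, take the unique horizontal component of $D$. If $F\cdot D=0$, choose a class $B$ with $B\cdot F=1$, which exists by unimodularity. Since $\chi(B+kF)=\chi(B)+2k$ and $(K-B-kF)\cdot F=-3$, Theorem~\ref{thm:SW} shows that $B+kF$ is effective for large $k$. Let $\sigma$ be the horizontal component of a representative.

In both cases, every component of $D$ other than $\sigma$ is vertical. By positivity of intersections, $\sigma$ is embedded and meets each fiber once, transversely.

Let $W$ be a nonempty finite union of fibers that contains the vertical components of $D$ and all fibers that are not embedded spheres. Define $\phi\colon X\setminus W\to\sigma\setminus W$ by sending a point to the intersection of its fiber with $\sigma$. By automatic transversality, an embedded $J$-holomorphic sphere of square zero has a neighborhood diffeomorphic to the product of $S^2$ with a disc, whose $S^2$-slices are $J$-holomorphic (\cite{HLS}; see \cite[Chapter~2]{Wendl}). These slices are fibers, so $\phi$ is a smooth oriented $S^2$-bundle with section $\sigma\setminus W$.

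The base $\mathring\Sigma=\sigma\setminus W$ is homotopy equivalent to a graph, and the group of orientation-preserving diffeomorphisms of $S^2$ fixing a point is connected \cite{Smale}. So the bundle has a trivialization in which the section is constant. Take for the $C_i$ those components of $W\cup\sigma$ that are not in $D$. They are embedded by the above and Lemma~\ref{lem:fibers}(4).
\end{proof}

\section{Resolving a pencil at a node}

The following lemma is the Euclidean algorithm that resolves the pencil of cusps $z^p=\lambda w^q$. We run it on subvarieties, so that no singular curve has to be constructed.

\begin{lemma}\label{lem:resolve}
Let $(X,\omega,J,D)$ be a tamed pair with $X$ rational. Let $A$ be a subvariety and $x$ a node of $D$ such that:
\begin{enumerate}
\item exactly one component $C$ of $A$ passes through $x$, and $C\subseteq D$;
\item $A\cdot C\ge0$, and $A$ is orthogonal to all its other components;
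\item $A\cdot(K+D)<0$.
\end{enumerate}
Then, after finitely many blowups at nodes, there is a fiber class $F$ with $F\cdot D\le1$.
\end{lemma}

\begin{proof}
Let $p=A\cdot C\ge0$, and let $q\geq1$ be the coefficient of $C$ in $A$. We use induction on $p+q$.

If $p=0$, then $A$ is nef and $A^2=0$. By (3), $K\cdot A<-D\cdot A\le0$. So the primitive class $F$ on the ray through $A$ is a fiber class. By (3) and Lemma~\ref{lem:fibers}(3), $F\cdot D<-K\cdot F=2$.

If $p>0$, blow up $x$, with exceptional curve $G$, and put
\[
m=\min(p,q),\qquad A'=\pi^*A-mG.
\]
This class is represented by the proper transform of $A$ plus $(q-m)G$. Let $C'$ be the proper transform of $C$. Then $A'\cdot C'=p-m$ and $A'\cdot G=m$, and $A'$ is orthogonal to all its remaining components. Condition (3) persists by \eqref{eq:blowup}.

If $p\ge q$, then $G$ is not a component of $A'$. Conditions (1) and (2) hold for the curve $C'$ and the node $C'\cap G$, with $(p,q)$ replaced by $(p-q,q)$.

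If $p<q$, then $A'\cdot C'=0$. Conditions (1) and (2) hold for the curve $G$ and the other node on $G$, with $(p,q)$ replaced by $(p,q-p)$.

In both cases $p+q$ has decreased.
\end{proof}

\section{Irrational ruled manifolds}\label{sec:irrational}

\begin{theorem}\label{thm:irrational}
Let $(X,\omega,J,D)$ be a tamed pair with $X$ irrational ruled and $\omega(K+D)<0$. Then $F_X$ is a fiber class and $F_X\cdot D\le1$.
\end{theorem}

\begin{proof}
The class $F_X$ is primitive, with $F_X^2=0$ and $K\cdot F_X=-2$. The projection of $X$ to the base has degree $C\cdot F_X$ on the normalization of a curve $C$. Since the base has positive genus, this degree vanishes when the normalization is a sphere.

The genus zero Gromov--Witten invariant of $F_X$ with one point constraint is nonzero (\cite{McD}; see \cite{Wendl}). By Gromov compactness, $F_X$ is represented by a subvariety whose components are all parametrized by spheres. These components are orthogonal to $F_X$, so $F_X$ is nef and hence a fiber class.

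Suppose that $F_X\cdot D\ge2$, and let $B$ be the sum of the horizontal components of $D$. Each of them has positive genus, so $g(B)\ge1$ by \eqref{eq:identities}. Since $B\cdot F_X\ge2$, Corollary~\ref{cor:adjoint} shows that $K+B$ is effective. This contradicts $\omega(K+B)\le\omega(K+D)<0$.
\end{proof}

\section{Rational manifolds}

In Sections \ref{sec:twice}--\ref{sec:two}, $(X,\omega,J,D)$ is a tamed pair with $X$ rational, $D$ connected and $\omega(K+D)<0$.

\subsection{A ruling that meets the divisor at most twice}\label{sec:twice}

\begin{lemma}\label{lem:tree}
The divisor $D$ is a tree of spheres. Consequently, if $B$ is a connected union of components of $D$, then $g(B)=0$, and $(K+B)\cdot C=v-2$ for a component $C$ of $B$ with $v$ neighbors in $B$.
\end{lemma}

\begin{proof}
By \eqref{eq:identities}, $g(D)$ is the sum of the genera of the components and the first Betti number of the dual graph. As $K+D$ is not effective, Corollary~\ref{cor:adjoint} gives $g(D)\le0$. The remaining claims follow from \eqref{eq:identities} and adjunction.
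\end{proof}

After blowing up three times, we may and do assume that $b_2(X)\ge4$ and that $D$ has at least two components. We then have the following standard normal form, which is obtained by applying Cremona moves as long as they lower $\omega(H)$.

\begin{theorem}[\cite{LL01,LiLi,KK}]\label{thm:reduced}
Let $(X,\omega)$ be a rational symplectic $4$-manifold with $b_2(X)=n+1\ge4$. Then $H_2(X;\ZZ)$ has an orthogonal basis $H,E_1,\dots,E_n$ with $H^2=1$, $E_i^2=-1$ and $K=-3H+\sum E_i$, whose areas $h=\omega(H)$ and $x_i=\omega(E_i)$ satisfy
\[
x_1\ge\dots\ge x_n>0,\qquad x_1+x_2+x_3\le h.
\]
\end{theorem}

Fix such a \textbf{reduced basis}. Since $\omega(K)<\omega(K+D)<0$, we also have $\sum x_i<3h$.

\begin{lemma}\label{lem:inequality}
If $L\in H_2(X;\ZZ)$ satisfies $\chi(L)\ge0$ and $L\cdot(H-E_1)>0$, then $\omega(L)\ge0$.
\end{lemma}

\begin{proof}
Write $L=dH-\sum l_iE_i$. The hypotheses say that $l_1<d$ and
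\begin{equation}\label{eq:chi}
\sum l_i(l_i+1)\le(d+1)(d+2).
\end{equation}
All terms on the left are nonnegative. We must show that $\sum l_ix_i\le dh$.

We first prove this for all integer solutions of \eqref{eq:chi} with $0\le l_i\le d$ for every $i$, without assuming $l_1<d$. The proof is by induction on $d$. If $\sum l_i\le3d$, which includes the case $d=0$, then
\[
\sum l_ix_i\le l_1(x_1-x_3)+l_2(x_2-x_3)+x_3\sum l_i\le d(x_1+x_2+x_3)\le dh.
\]
If $\sum l_i\ge3d+1$, put $d'=d-3$ and $l_i'=\max(l_i-1,0)$. Then
\[
0\le\sum l_i'(l_i'+1)=\sum l_i(l_i+1)-2\sum l_i\le d(d-3)<(d'+1)(d'+2).
\]
As $d\ge1$, this gives $d'\ge0$. It also shows that $(d',l_i')$ solves \eqref{eq:chi} and that $l_i'\le d'$. By induction,
\[
\sum l_ix_i\le\sum l_i'x_i+\sum x_i\le d'h+3h=dh.
\]

Now consider the given $L$. If $d<0$, then $l_1\le d-1$ gives
\[
l_1(l_1+1)\ge d(d-1)>(d+1)(d+2),
\]
contrary to \eqref{eq:chi}. So $d\ge0$, and \eqref{eq:chi} gives $l_i\le d+1$ for all $i$.

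If all $l_i\le d$, replace the negative ones by $0$. This preserves \eqref{eq:chi} and does not decrease $\sum l_ix_i$, so the previous case applies.

Otherwise $l_j=d+1$ for some $j\ge2$, and all other $l_i$ are $0$ or $-1$. If $d\ge1$, then $\sum l_ix_i\le2dx_j\le dh$. If $d=0$, then $l_1=-1$ and $\sum l_ix_i\le x_j-x_1\le0$.
\end{proof}

\begin{proposition}\label{prop:twice}
The class $F=H-E_1$ is a fiber class, and $F\cdot D\le2$.
\end{proposition}

\begin{proof}
For a curve $C$ we have $\chi(-C)=g(C)\ge0$ and $\omega(-C)<0$, so $C\cdot F\ge0$ by Lemma~\ref{lem:inequality}. Thus $F$ is nef, and so it is a fiber class. Likewise $\chi(K+D)=g(D)=0$ and $\omega(K+D)<0$, so $(K+D)\cdot F\le0$.
\end{proof}

\subsection{Removing a bisection}

\begin{proposition}\label{prop:bisection}
There is a fiber class $F'$ with $F'\cdot D\le2$ and $F'\cdot D_i\le1$ for every component $D_i$ of $D$.
\end{proposition}

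\begin{proof}
The class $F=H-E_1$ will do, unless some component $S$ of $D$ has $F\cdot S=2$. Assume this. All other components of $D$ are then vertical for $F$. Consider the set
\[
\mathcal B=\{B\in H_2(X;\ZZ)\mid B\cdot F=1,\ B\cdot S\le1,\ \chi(B)\ge2\}.
\]

\emph{The set $\mathcal B$ is nonempty.} The curve $S$ has intersection number $1$ with a neighbor in $D$. So it has odd intersection with some member of the basis $F,E_1,\dots,E_n$, necessarily one of the $E_j$. Hence one of the classes $E_1,E_1-E_2,\dots,E_1-E_n$ has odd intersection with $S$. Adding a suitable multiple of $F$ to it, we get a class $T$ with $T\cdot F=1$, $g(T)=0$ and $T\cdot S=3$. The class $B=K+S+T$ satisfies $B\cdot F=B\cdot S=1$ and $\chi(B)=g(S+T)=2$.

\emph{Choice of $F'$.} By Theorem~\ref{thm:SW}, each $B\in\mathcal B$ has a representative through any given point, because $(K-B)\cdot F<0$. In particular $\mu=\inf_{B\in\mathcal B}\omega(B)$ is finite. Choose $B\in\mathcal B$ with
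\begin{equation}\label{eq:almostmin}
\omega(B)+\omega(K+D)<\mu.
\end{equation}
A class of negative square contains at most one curve. So there are only countably many curves of negative square, and some point lies on none of them. Represent $B$ by a subvariety through this point, and let $F'$ be a component through it. Then $F'^2\ge0$, so $F'$ is nef, and $\omega(F')\le\omega(B)$.

Since $S\cdot F>B\cdot F$, the curve $S$ is not a component of this subvariety. Hence $F'\cdot S\le B\cdot S\le1$, so the class of $F'$ is not a positive multiple of $F$. By the light cone lemma, $F'\cdot F\ne0$. Therefore $F'\cdot F=1$, and $g(F')=0$ by Lemma~\ref{lem:fibers}(4).

As $g(S+F)=1$, the class $K+S+F$ is effective by Corollary~\ref{cor:adjoint}. Thus
\[
0\le F'\cdot(K+S+F)=-F'^2+F'\cdot S-1.
\]
This forces $F'^2=0$ and $F'\cdot S=1$, so $F'$ is a fiber class. For $D_i\ne S$, the class $F-D_i$ is effective, so $F'\cdot D_i\le F'\cdot F=1$.

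\emph{The bound $F'\cdot D\le2$.} If it fails, there are two components of $D$ other than $S$ that have intersection number $1$ with $F'$. Let $D^\circ\subseteq D$ be the union of the paths joining them to $S$. Then $F'\cdot D^\circ\ge3$, and $S$ has at most two neighbors in $D^\circ$. By Lemma~\ref{lem:tree}, the class $B^\circ=K+D^\circ+F'$ satisfies
\[
B^\circ\cdot F=1,\qquad B^\circ\cdot S\le1,\qquad \chi(B^\circ)=g(D^\circ+F')=F'\cdot D^\circ-1\ge2.
\]
So $B^\circ\in\mathcal B$. But $\omega(B^\circ)\le\omega(K+D)+\omega(B)<\mu$ by \eqref{eq:almostmin}, a contradiction.
\end{proof}

\subsection{Affine rulings from two sections}\label{sec:two}

\begin{proposition}\label{prop:two}
Let $F$ be a fiber class such that $D$ has exactly two horizontal components, each having intersection number $1$ with $F$. Then, after finitely many blowups, there is a fiber class whose intersection number with $D$ is at most $1$.
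\end{proposition}

\begin{proof}
If the two horizontal components meet, blow up their common point. The class $\pi^*F$ is represented by an embedded fiber that misses this point, so it is again a fiber class, and the hypothesis is preserved. We may thus assume that the two components are joined in $D$ by a path
\[
P=C_0+C_1+\dots+C_r,\qquad r\ge2.
\]
Here $C_0$ and $C_r$ are horizontal, and $C_1,\dots,C_{r-1}$ lie in a single fiber $\Theta_0$. We will construct a subvariety $A$ to which Lemma~\ref{lem:resolve} applies.

\emph{Step 1: decomposing the adjoint class.} Since $g(P+F)=1$, Corollary~\ref{cor:adjoint} gives a representative $Z_0$ of $K+P+F$, which is a subvariety or zero. Its components are vertical, because $Z_0\cdot F=0$. By Lemma~\ref{lem:tree}, $Z_0\cdot C_i=0$ for every $i$. Hence, if $C_i$ is not a component of $Z_0$, then it is disjoint from $Z_0$, and so $C_{i+1}$ is not a component either. Starting from the horizontal curve $C_0$, we see that no $C_i$ is a component of $Z_0$.

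Thus $Z=Z_0+(D-P)$ is a nonnegative combination of vertical curves, none of them in $P$, and its class is $K+D+F$. Subtract from $Z$ the largest multiple of each fiber that leaves all coefficients nonnegative:
\[
Z=N+\sum_\Theta c_\Theta\Theta,\qquad c_\Theta\in\QQ_{\ge0}.
\]
The sum is finite, and $N$ omits at least one component of every fiber. Since $\sum c_\Theta\,\omega(F)\le\omega(Z)<\omega(F)$, we obtain in rational homology
\begin{equation}\label{eq:adjoint}
K+D=N-\varepsilon F,\qquad \varepsilon=1-\sum c_\Theta>0.
\end{equation}

\emph{Step 2: projecting.} Let $R_{-1}$ consist of the components of $N$ and the components of $\Theta_0$ that are not in $P$. Put $R_i=R_{-1}\cup\{C_0,\dots,C_i\}$. The set $R_{-1}$ omits a component of every fiber, namely $C_1$ in the case of $\Theta_0$. By Lemma~\ref{lem:fibers}(2), it is negative definite. The set $R_{r-1}$ is not, because it contains all components of $\Theta_0$.

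Let $k$ be the least index for which $R_k$ is not negative definite, so that $0\le k\le r-1$. There is a unique rational combination
\[
A=C_k+\sum_{C\in R_{k-1}}a_CC
\]
that is orthogonal to every curve of $R_{k-1}$. We have $A\cdot C_k=A^2\ge0$, since otherwise $R_k$ would be negative definite.

The coefficients $a_C$ are nonnegative. To see this, split $A=A_+-A_-$ into its positive and negative parts. Then $A_-$ is supported on $R_{k-1}$, and
\[
0=A\cdot A_-=A_+\cdot A_--A_-^2\ge-A_-^2,
\]
so $A_-=0$. After multiplying by a positive integer, we may regard $A$ as a subvariety. It satisfies condition (2) of Lemma~\ref{lem:resolve} with $C=C_k$.

\emph{Step 3: the remaining conditions.} If $C_i$ is a component of $A$ and $1\le i\le k$, then so is $C_{i-1}$, for otherwise $A\cdot C_{i-1}>0$. Hence $C_0$ is a component of $A$, and $A\cdot F>0$. Since $A\cdot N=0$, equation \eqref{eq:adjoint} gives condition (3):
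\[
A\cdot(K+D)=-\varepsilon A\cdot F<0.
\]

Let $x$ be the node $C_k\cap C_{k+1}$. The curve $C_{k+1}$ is not in $R_k$, and $C_0,\dots,C_{k-1}$ miss $x$ because $D$ has no triple points. Suppose that some $C\in R_{-1}$ passed through $x$. Then the three curves in $B=C+C_k+C_{k+1}$ would meet pairwise, so $g(B)\ge1$ by \eqref{eq:identities}. But $B\cdot F\le1$ because $r\ge2$, and this contradicts Lemma~\ref{lem:fibers}(4). So condition (1) holds, and Lemma~\ref{lem:resolve} finishes the proof.
\end{proof}

\subsection{Proof of symplectic affine-ruledness}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $J$ so that $(X,\omega,J,D)$ is a tamed pair. Since $\omega(K)<0$, Theorem~\ref{thm:LOO} shows that $X$ is rational or ruled.

We claim that some iterated blowup $\pi\colon(\widetilde X,\widetilde D)\to(X,D)$ has a fiber class $F$ with $F\cdot\widetilde D\le1$. If $X$ is irrational ruled, this is Theorem~\ref{thm:irrational}, with $\pi$ the identity. If $X$ is rational, perform the three preliminary blowups and take the fiber class of Proposition~\ref{prop:bisection}. Either it already meets the divisor at most once, or Proposition~\ref{prop:two} applies to it. This proves the claim.

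Apply Proposition~\ref{prop:product} on $\widetilde X$. All blowups were centered on the divisor, so $\pi$ restricts to a diffeomorphism $\widetilde X\setminus\widetilde D\to X\setminus D$ that respects the almost complex structures. Put $S_i=\pi(C_i\setminus\widetilde D)$. Composing the diffeomorphism of Proposition~\ref{prop:product} with $\pi$ gives a diffeomorphism
\[
\mathring\Sigma\times(S^2\setminus\{\pt\})\longrightarrow X\setminus(D\cup S_1\cup\dots\cup S_l).
\]
The surfaces $S_i$ and the images of the slices are embedded and $J$-holomorphic, hence $\omega$-symplectic. Every slice has area $\langle\pi^*[\omega],F\rangle$.
\end{proof}

\begin{example}
We run Proposition~\ref{prop:two} on the chain in $\CP^2\#4\overline{\CP}{}^2$ considered in \cite[Section~5]{LN25}:
\[
D=(\ell,\ H,\ H-E_1,\ E_1-E_3,\ E_3-E_4),\qquad \ell=H-E_1-E_2-E_3-E_4.
\]
Take a complex model in which $E_2$ and $E_4$ are curves, and name curves by their classes. Here $K+D=-E_4$. For $F=H-E_1$, the horizontal components are $H$ and $E_1-E_3$, and the path is $P=(H,\,H-E_1,\,E_1-E_3)$.

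The only reducible fiber is $\Theta=\ell+E_2+(E_3-E_4)+2E_4$, and $Z=\Theta-E_4$. So $\varepsilon=\frac12$ and $2N=\ell+E_2+(E_3-E_4)$. Since $H^2>0$, the process stops at $k=0$ with
\[
A=2H+\ell+E_2=3H-E_1-E_3-E_4,\qquad (p,q)=(3,2).
\]
Lemma~\ref{lem:resolve} blows up three times, with $m=2,1,1$. The resulting ruling comes from a pencil of cubics with a cusp at the node $C_0\cap C_1$.
\end{example}

\end{document}
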